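\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{Nonlinear Stability at the Critical Magnetic Field in the\\ Rayleigh--Taylor Problem of Stratified\\ Compressible MHD Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two layers of compressible, viscous, non-resistive magnetohydrodynamic fluids in a slab, the heavier one lying on top. Jiang and Jiang proved that the equilibrium is stable if a discriminant $\Xi$ is less than $1$ and unstable if $\Xi>1$, and they left the case $\Xi=1$ open. We prove that the equilibrium is nonlinearly asymptotically stable for $\Xi=1$ as well, so that it is stable if and only if $\Xi\le 1$. It suffices that the initial displacement and velocity be small in $H^6\times H^5$, or in $H^5\times H^4$ if $\Xi<1$, and no compatibility condition on the stress is needed. We find the optimal decay rates: each additional horizontal derivative of the data yields a factor $t^{-1/2}$ if $\Xi<1$, and $t^{-1/3}$ if $\Xi=1$. We also compute the threshold explicitly for base magnetic fields of any direction. In particular, a strong enough vertical component inhibits the Rayleigh--Taylor instability whatever the horizontal component is, which answers a second question of Jiang and Jiang.
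\end{abstract}

\section{Introduction}\label{sec1}

A heavy fluid resting on a light one can lower its potential energy by exchanging places with it, so a small corrugation of the interface tends to grow. This is the Rayleigh--Taylor (RT) instability \cite{Ray,Tay}. In a perfectly conducting fluid the exchange bends the magnetic lines, whose tension opposes it. The linear theory of this competition goes back to Kruskal and Schwarzschild and to Hide; see \cite{Cha}.

We recall the nonlinear results for viscous magnetohydrodynamic (MHD) fluids without resistivity that are closest to this article. For two incompressible layers, Wang found the critical strength of the base magnetic field in the linearized problem \cite{W12}. He later proved that the equilibrium is nonlinearly stable when the vertical component of the field exceeds an explicit value, and unstable when it is below that value \cite{W19}. Further results on magnetic inhibition and instability can be found in \cite{JJb,JJZa,JJZb}.

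Two compressible layers were treated by Jiang and Jiang \cite{JJ}. They introduced a discriminant $\Xi$, defined by a three-dimensional variational problem. For $\Xi<1$ they proved stability with algebraic decay, for small compatible data in $H^7\times H^6$. For $\Xi>1$ they proved instability. They left two questions open \cite[Section 2.2 and Remark 3.1]{JJ}:
\begin{enumerate}
\item[(Q1)] Is the equilibrium stable in the critical case $\Xi=1$?
\item[(Q2)] Given the horizontal part of the base field, does a large enough vertical component always give $\Xi<1$?
\end{enumerate}
The critical case is also left open in \cite{W19}. To our knowledge, no nonlinear stability result at the threshold has been obtained for either model. In this article we answer (Q1) and (Q2) affirmatively.

We first describe the model, which is that of \cite{JJ}. Let $\mathbb T^2=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)$ and $h_-<0<h_+$. A free interface $\Sigma(t)$, which moves with the fluids, divides the slab $\mathbb T^2\times(h_-,h_+)$ into an upper part $\Omega_+(t)$ and a lower part $\Omega_-(t)$. The density $\rho$, the velocity $v$ and the magnetic field $M$ satisfy
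\begin{equation}\label{euler}
\begin{cases}
\rho_t+\dv(\rho v)=0,\quad \rho v_t+\rho v\cdot\nabla v+\dv\mathcal S=-\rho g e_3&\text{in }\Omega_\pm(t),\\
M_t+v\cdot\nabla M=M\cdot\nabla v-M\dv v,\quad \dv M=0&\text{in }\Omega_\pm(t),\\
\jump{v}=0,\quad \jump{\mathcal S}\vec n=0&\text{on }\Sigma(t),\\
v=0&\text{on }\Sigma_\pm:=\{x_3=h_\pm\}.
\end{cases}
\end{equation}
Here $\vec n$ is the normal to $\Sigma(t)$, $\jump{\cdot}$ is the upper trace minus the lower trace, and
\[
\begin{aligned}
\mathcal S&=P(\rho)\mathbb I-\mathcal V(v)+\lambda\big(|M|^2\mathbb I/2-M\otimes M\big),\\
\mathcal V(v)&=\mu(\nabla v+\nabla v^{\mathrm T})+(\varsigma-2\mu/3)\dv v\,\mathbb I .
\end{aligned}
\]
The constants $g$ and $\lambda$ are positive. Each fluid has its own constant viscosities $\mu=\mu_\pm>0$, $\varsigma=\varsigma_\pm\ge0$, and its own smooth pressure law $P=P_\pm$ with $P_\pm'>0$.

Let $I_-=(h_-,0)$, $I_+=(0,h_+)$ and $I=(h_-,h_+)$. The equilibrium has the flat interface $\Sigma=\{x_3=0\}$, zero velocity, a constant base field $\bar M=(\bar M_\hh,\bar M_3)$, and a density $\bar\rho=\bar\rho_\pm(x_3)$ which is smooth and positive on $\overline{I_\pm}$. It satisfies
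\begin{equation}\label{equil}
(P(\bar\rho))'=-g\bar\rho\ \text{ in }I_\pm,\qquad \jump{P(\bar\rho)}=0,\qquad G:=g\jump{\bar\rho}>0 .
\end{equation}
The magnetic RT (MRT) problem asks whether this state is stable.

In Section \ref{sec2} we pass to Lagrangian coordinates. In Section \ref{sec3} we state the stability result for $\Xi\le1$ (Theorem \ref{thm1}) and the matching instability result (Theorem \ref{thm2}), and we compute the threshold (Theorem \ref{thm3}). Section \ref{sec4} contains preliminary estimates, among them a stabilizing estimate which remains valid at $\Xi=1$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7} extends the stability result to a horizontally infinite slab.

\section{Reformulation in Lagrangian coordinates}\label{sec2}

Let $\Omega_\pm=\mathbb T^2\times I_\pm$ and $\Omega=\Omega_+\cup\Omega_-$. Let $\zeta=y+\eta(y,t)$ be the flow map, which sends $\Omega_\pm$ onto $\Omega_\pm(t)$, and let $u=v\circ\zeta$. We put
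\[
(\nabla\eta)_{ij}=\partial_j\eta_i,\qquad J=\det(\mathbb I+\nabla\eta),\qquad \mathcal A=(\mathbb I+\nabla\eta)^{-\mathrm T}.
\]

\subsection{Transformed MRT problem}

The relations $\rho\circ\zeta=\bar\rho J^{-1}$ and $M\circ\zeta=B:=J^{-1}(\mathbb I+\nabla\eta)\bar M$ are propagated by \eqref{euler}. As in \cite[Section 2.1]{JJ}, we assume that they hold initially. The stress tensor then becomes
\[
\mathcal S_{\mathcal A}=P(\bar\rho J^{-1})\mathbb I-\mathcal V_{\mathcal A}(u)+\lambda\big(|B|^2\mathbb I/2-B\otimes B\big),
\]
where $\mathcal V_{\mathcal A}(u)$ is $\mathcal V(u)$ with $\nabla u\,\mathcal A^{\mathrm T}$ in place of $\nabla u$. Recall that $\partial_l(J\mathcal A_{kl})=0$, and that the normal vector $J\mathcal Ae_3=\partial_1\zeta\times\partial_2\zeta$ has no jump on $\Sigma$. Hence the transformed MRT (TMRT) problem of \cite{JJ}, with the momentum equation multiplied by $J$, reads
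\begin{equation}\label{tmrt}
\begin{cases}
\eta_t=u,\quad \bar\rho u_t+\dv(\mathcal S_{\mathcal A}J\mathcal A)=-g\bar\rho e_3&\text{in }\Omega,\\
\jump{\eta}=\jump{u}=0,\quad \jump{\mathcal S_{\mathcal A}J\mathcal A}e_3=0&\text{on }\Sigma,\\
\eta=u=0&\text{on }\Sigma_\pm,\\
(\eta,u)|_{t=0}=(\eta_0,u_0)&\text{in }\Omega.
\end{cases}
\end{equation}

We next separate the linear part. For a matrix $Z$ with $J=\det(\mathbb I+Z)>0$, let
\[
W(y_3,Z)=-\int_1^J P(\bar\rho/\tau)\,\dd\tau+\frac{\lambda|(\mathbb I+Z)\bar M|^2}{2J},\qquad \mathbb L=\partial_Z^2W(y_3,0).
\]
Since $\partial_ZJ=J\mathcal A$ and $(B\otimes B)J\mathcal A=B\otimes\bar M$, we have
\[
-\mathcal S_{\mathcal A}J\mathcal A=\partial_ZW(y_3,\nabla\eta)+\mathcal V_{\mathcal A}(u)J\mathcal A=\partial_ZW(y_3,0)+\mathbb L\nabla\eta+\mathcal V(u)+\mathcal N(\eta,u).
\]
By Taylor's formula,
\begin{equation}\label{defN}
\mathcal N(\eta,u)=\mathcal H_1(y_3,\nabla\eta)\nabla\eta+\mathcal H_2(y_3,\nabla\eta)\nabla u,\qquad \mathcal H_i(y_3,0)=0,
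\end{equation}
with tensors $\mathcal H_i$ that are smooth on $\overline{I_\pm}\times\{J>0\}$. Moreover $\partial_ZW(y_3,0)=-P_*\mathbb I+\lambda\bar M\otimes\bar M$, where $P_*=P(\bar\rho)+\lambda|\bar M|^2/2$. By \eqref{equil}, this matrix has no jump and its divergence is $g\bar\rho e_3$, which cancels the gravity. So \eqref{tmrt} is the problem
\begin{equation}\label{lin}
\begin{cases}
\eta_t=u,\quad \bar\rho u_t=\dv(\mathcal V(u)+\mathbb L\nabla\eta+F)&\text{in }\Omega,\\
\jump{\eta}=\jump{u}=0,\quad \jump{\mathcal V(u)+\mathbb L\nabla\eta+F}e_3=0&\text{on }\Sigma,\\
\eta=u=0&\text{on }\Sigma_\pm,\\
(\eta,u)|_{t=0}=(\eta_0,u_0)&\text{in }\Omega
\end{cases}
\end{equation}
with $F=\mathcal N(\eta,u)$. The linearized problem is \eqref{lin} with $F=0$.

\subsection{Linear analysis}

We write $\int=\int_\Omega\dd y$. We denote by $\|\cdot\|_0$ and $|\cdot|_0$ the norms of $L^2(\Omega)$ and $L^2(\Sigma)$, and by $H^1_0$ the space of $H^1$ functions on the whole slab that vanish on $\Sigma_\pm$. Define the symmetric forms
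\[
\Psi(w,\phi)=\int\mathcal V(w):\nabla\phi,\qquad Q(w,\phi)=\int\mathbb L\nabla w:\nabla\phi,
\]
and put $\Psi(w)=\Psi(w,w)$, $Q(w)=Q(w,w)$. The momentum equation and the stress condition in \eqref{lin} are together equivalent to
\begin{equation}\label{weak}
\int\bar\rho u_t\cdot\phi+\Psi(u,\phi)+Q(\eta,\phi)=-\int F:\nabla\phi\qquad\text{for all }\phi\in H_0^1 .
\end{equation}

Let $\gamma=P'(\bar\rho)\bar\rho$ and $a=g/P'(\bar\rho)=-\bar\rho'/\bar\rho$. Expanding $W$ to second order gives
\begin{equation}\label{hess}
\mathbb LZ:Z=\gamma(\operatorname{tr}Z)^2+\lambda|Z\bar M-\bar M\operatorname{tr}Z|^2-P_*\big((\operatorname{tr}Z)^2-\operatorname{tr}Z^2\big).
\end{equation}
For $Z=\nabla w$ with $w$ smooth and compactly supported in the slab, the last bracket equals $\dv(w\dv w-w\cdot\nabla w)$. Integrating by parts and using density, we get for $w\in H^1_0$
\[
Q(w)=Q_0(w)-2g\int\bar\rho w_3\dv_\hh w_\hh,\qquad Q_0(w):=\int\big(\gamma|\dv w|^2+\lambda|\bar M\cdot\nabla w-\bar M\dv w|^2\big).
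\]
One more integration by parts yields
\begin{equation}\label{Q}
Q(w)=\int\big(\gamma|\dv w-aw_3|^2+\lambda|\bar M\cdot\nabla w-\bar M\dv w|^2\big)-G|w_3|_0^2 .
\end{equation}
Thus $-Q$ is the energy functional $E$ of \cite{JJ}, and the discriminant of \cite{JJ} is
\begin{equation}\label{Xi}
\Xi=1-\inf\big\{Q(w)/Q_0(w)\ \big|\ w\in H_0^1,\ Q_0(w)>0\big\}.
\end{equation}
The functions with $Q_0(w)>0$ are dense in $H_0^1$, so $\Xi\le1$ if and only if $Q\ge0$ on $H_0^1$.

We shall also use the coefficients of $\partial_3^2w$ in $\dv\mathcal V(w)$ and $\dv(\mathbb L\nabla w)$. They are the symmetric matrices $\mathsf A$ and $\mathsf B$ given by
\begin{equation}\label{AB}
\mathsf A=\operatorname{diag}(\mu,\mu,\varsigma+4\mu/3),\qquad \mathsf Bx\cdot x=\gamma x_3^2+\lambda|\bar M_3x-\bar Mx_3|^2\quad(x\in\mathbb R^3).
\end{equation}
The second formula is \eqref{hess} with $Z=x\otimes e_3$. Note that $\mathsf B\ge0$, and that $\mathsf B$ is positive definite if $\bar M_3\ne0$.

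\section{Main results}\label{sec3}

We use the following notation.

(1) $H^j=H^j(\Omega)$ is the piecewise Sobolev space, with norm $\|\cdot\|_j$, and $|\cdot|_s$ is the norm of $H^s(\mathbb T^2)$. Let $\Gamma=(1-\partial_1^2-\partial_2^2)^{1/2}$. For real $s\ge0$, $H^{s,j}$ is the space with norm $\|f\|_{s,j}=\|\Gamma^sf\|_j$.

(2) We write $U=(\eta,u)$ and $U_0=(\eta_0,u_0)$, and we set
\[
\begin{aligned}
X^s&=(H^{s,2}\cap H_0^1)\times(H^{s,1}\cap H^1_0),\\
\mathbb E^s(t_1,t_2)&=L^2(t_1,t_2;H^{s,2}\cap H_0^1)\cap H^1(t_1,t_2;H^{s,0}),\qquad \mathbb E^s=\mathbb E^s(0,1).
\end{aligned}
\]

(3) Let $s>1/2$ and $U_0\in X^s$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{tmrt} with $u\in\mathbb E^s(0,T)$ and with $J>0$ on $\overline{\Omega_\pm}\times[0,T]$.

(4) Horizontal frequencies are denoted by $\xi\in L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $k=1,2,4,\dots$, $\Pi_k$ is the projection onto the frequencies with $k\le\langle\xi\rangle<2k$.

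(5) $x\lesssim x'$ means $x\le Cx'$, where $C$ may depend on the domain, the physical parameters and the regularity indices, but not on the time, the frequency or the data. We write $x\simeq x'$ if $x\lesssim x'\lesssim x$.

\subsection{Stability result of the TMRT problem}

Our main result shows that the magnetic field inhibits the RT instability up to and including the threshold.

\begin{thm}\label{thm1}
Assume $\Xi\le1$. Let
\[
\sigma=2\ \text{ if }\Xi<1,\qquad \sigma=3\ \text{ if }\Xi=1,\qquad\text{and}\qquad s>\sigma+1/2 .
\]
There is $\delta>0$ such that, for every $U_0\in X^s$ with $\|U_0\|_{X^s}\le\delta$, the TMRT problem has a unique global strong solution $U\in C([0,\infty),X^s)$. It satisfies $\sup_{n\ge0}\|u\|_{\mathbb E^s(n,n+1)}\lesssim\|U_0\|_{X^s}$ and
\begin{equation}\label{decay}
\|\eta(t)\|_{r,2}+\|u(t)\|_{r,1}\lesssim(1+t)^{-(s-r)/\sigma}\|U_0\|_{X^s}\qquad\text{for }t\geq0,\ 0\le r\le s .
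\end{equation}
These rates are optimal. For each $r\in[0,s]$, and however small $\delta$ is, \eqref{decay} becomes false if $(1+t)^{-(s-r)/\sigma}$ is replaced by a function that is $o(t^{-(s-r)/\sigma})$ as $t\to\infty$.
\end{thm}

\begin{rem}
For integer $s$, $X^s$ contains $(H^{s+2}\cap H_0^1)\times(H^{s+1}\cap H^1_0)$. So the theorem covers small data in $H^6\times H^5$ if $\Xi=1$, and in $H^5\times H^4$ if $\Xi<1$, with no condition other than $\eta_0,u_0\in H^1_0$. For $\Xi<1$ and the $H^7\times H^6$ data of \cite[Theorem 3.1]{JJ}, it gives $\|\eta\|_2^2+\|u\|_1^2\lesssim(1+t)^{-5}$, whereas \cite{JJ} yields $(1+t)^{-3}$. On the other hand, \cite{JJ} also bounds higher normal and temporal derivatives of such solutions. We neither assume nor estimate these.
\end{rem}

We describe the idea of the proof. The energy method of \cite{JJ} rests on the inequality $Q\ge(1-\Xi)Q_0$, which gives no coercivity when $\Xi=1$. We restrict $Q$ to a single horizontal frequency and write it along the magnetic lines. In the limit of high frequency it becomes a one-dimensional form, which at the threshold has a one-dimensional kernel. The key observation is that the null vector has a jump at the interface, while admissible displacements are continuous. Removing this jump at frequency $k$ costs an energy of order $k^{-1}$. This leads to $Q(w)\gtrsim k^{-3}\|w\|_1^2$ (Lemma \ref{lem:stab}).

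It follows that the linearized semigroup is bounded on $X^s$, and that it decays with a loss of horizontal derivatives only. On the other hand, by parabolic regularity, the nonlinear flow over a unit time interval differs from the linear one by a quadratic error with no loss of derivatives. A discrete Duhamel formula then closes the estimates. The coupling of a bounded high norm with a decaying low norm is in the spirit of the two-tier method of Guo and Tice \cite{GT13}, which is also used in \cite{TW,W19,JJ}. For low-regularity theories of related incompressible free boundary problems, see \cite{Gui,RX}.

\subsection{Instability result of the TMRT problem}

Instability for $\Xi>1$ is due to Jiang and Jiang \cite[Theorem 3.2]{JJ}, whose data are small in $H^3\times H^2$. We include the following version so that both halves of the criterion refer to the same topology.

\begin{thm}\label{thm2}
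Assume $\Xi>1$ and let $s>1/2$. There are positive constants $\Lambda$, $\epsilon$, $\epsilon_0$ and an element $V\in X^s$ with the following property. For every $\delta\in(0,\epsilon_0)$, the strong solution with $U_0=\delta V$ exists up to the time $T^\delta=\lfloor\Lambda^{-1}\ln(\epsilon_0/\delta)\rfloor$, and
\[
|\eta_3(T^\delta)|_0\ge\epsilon,\qquad |u_3(T^\delta)|_0\ge\epsilon .
\]
\end{thm}

Consequently, for $s>7/2$, \emph{the equilibrium is stable in $X^s$ if and only if $\Xi\le1$.}

\subsection{Explicit form of the stability and instability conditions}

Let $\omega=\bar\rho_\pm/\bar\rho_\pm(0)$ on $I_\pm$. Then $\omega$ is continuous on $I$, $\omega(0)=1$ and $\omega'=-a\omega$. Let $f_0=\omega$ on $I_-$ and $f_0=0$ on $I_+$. We denote the mean value of a function $f$ over $I$ by $f^\av$. For $\bar M_3\neq0$ we put $m=\lambda\bar M_3^2$, $m_0=\lambda|\bar M|^2$ and
\[
\mathcal K(f)=\int_I\Big(\frac{f^2}{\gamma}+\frac{(f-f^\av)^2}{m}+\frac{(f^\av)^2}{m_0}\Big)\dd y_3 .
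\]
With $\mathcal K(\cdot,\cdot)$ the associated bilinear form, we define
\begin{equation}\label{R}
K=\min_{\tau\in\mathbb R}\mathcal K(f_0-\tau\omega)=\mathcal K(f_0)-\frac{\mathcal K(f_0,\omega)^2}{\mathcal K(\omega)}>0,\qquad \mathcal R=g\jump{\bar\rho}K .
\end{equation}

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(1)] If $\bar M_3\ne0$, then $\Xi<1$, $\Xi=1$ or $\Xi>1$ according as $\mathcal R<1$, $\mathcal R=1$ or $\mathcal R>1$.
\item[(2)] If $\bar M_3=0$, then $\Xi>1$ for all $\bar M_\hh$, $L_1$ and $L_2$.
\item[(3)] For each $\bar M_\hh$, the equation $\mathcal R=1$ has exactly one root $|\bar M_3|=M_c>0$. One has $\Xi<1$, $\Xi=1$ or $\Xi>1$ according as $|\bar M_3|>M_c$, $|\bar M_3|=M_c$ or $|\bar M_3|<M_c$. The number $M_c$ is independent of $L_1$ and $L_2$, is non-increasing in $|\bar M_\hh|$, and satisfies
\[
\lambda M_c^2<g\jump{\bar\rho}\,h_+\,\bar\rho_+(0)/\bar\rho_-(0).
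\]
\end{enumerate}
\end{thm}

\begin{rem}
Part (3) answers (Q2), with a bound that is uniform in $\bar M_\hh$. For a vertical field, the stability condition $\Xi\le1$ reads
\[
g\jump{\bar\rho}\le\sum_\pm\Big(\int_{I_\pm}\omega^2\Big(\frac1{P'(\bar\rho)\bar\rho}+\frac1{\lambda\bar M_3^2}\Big)\dd y_3\Big)^{-1}.
\]
Only a sufficient condition is given in \cite[Proposition 3.1]{JJ}. Part (2) was shown in \cite{JJ} for a weak field or a large period. Setting formally $\omega=1$ and $\gamma=\infty$ in \eqref{R} gives $\lambda M_c^2=g\jump{\bar\rho}/(h_+^{-1}+|h_-|^{-1})$, which is Wang's incompressible value \cite{W19}.
\end{rem}

The proof uses modes whose phase is constant along the magnetic lines, as in the ballooning approximation of plasma physics \cite{CHT}. Until the end of the proof of Lemma \ref{lem:test} we assume $\bar M_3\neq0$. We write $\|\cdot\|$ for the norm of $L^2(I)$, and extend all quadratic forms to complex functions as Hermitian forms.

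On $H_0^1(I)\times L^2(I)$ consider
\[
D(\psi,\theta)=\int_I\big(\gamma|\psi'-a\psi+\theta|^2+m|\theta-\theta^\av|^2+m_0|\theta^\av|^2\big)\dd y_3 .
\]
Since $\psi'-a\psi=(\omega\psi)'/\omega$, Poincar\'e's inequality gives $D(\psi,\theta)\simeq\|\psi'\|^2+\|\theta\|^2$. Let $f=f_0-\tau_*\omega$ be the minimizer in \eqref{R}, and put
\[
\theta_*=-\frac{f-f^\av}{m}-\frac{f^\av}{m_0},\qquad \psi_*=\frac1\omega\int_{h_-}^{y_3}\omega\Big(\frac f\gamma-\theta_*\Big).
\]
These functions are smooth on $\overline{I_\pm}$, and $\mathcal K(f,\phi)=\int_I(f/\gamma-\theta_*)\phi$ for all $\phi$. Since $\mathcal K(f,\omega)=0$, $\mathcal K(f,f_0)=K$ and $\jump f=-1$, we have
\begin{equation}\label{star}
\psi_*\in H_0^1(I),\qquad\psi_*(0)=K,\qquad\jump{\theta_*}=1/m .
\end{equation}
Also $\psi_*'-a\psi_*+\theta_*=f/\gamma$. Hence the $D$-inner product of any $(\psi,\theta)$ with $(\psi_*,\theta_*)$ is
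\begin{equation}\label{riesz}
\int_I\big(f(\psi'-a\psi+\theta)-f\theta\big)=\int_{I_-}(\omega\psi)'-\tau_*\int_I(\omega\psi)'=\psi(0).
\end{equation}
In particular $D(\psi_*,\theta_*)=K$.

Let $\nu=\bar M_\hh/\bar M_3$. Every $w\in H^1_0$ with the single horizontal frequency $\xi$ can be written as
\begin{equation}\label{mode}
w=e^{\ii\xi\cdot(y_\hh-\nu y_3)}\,(\varphi+\nu\psi,\ \psi),\qquad \varphi\in H_0^1(I)^2,\quad\psi\in H^1_0(I).
\end{equation}
Define $\mathcal I:L^2(I)\to H^1_0(I)$ by $\mathcal I\theta=\int_{h_-}^{y_3}(\theta-\theta^\av)$. With $w$ we associate
\begin{equation}\label{split}
\begin{gathered}
\theta=\ii\xi\cdot\varphi,\qquad b=\psi(0)/K,\qquad(\tilde\psi,\tilde\theta)=(\psi,\theta)-b(\psi_*,\theta_*),\\
\tilde\varphi=\varphi-\nu\,\mathcal I\theta,\qquad q=\big(D(\tilde\psi,\tilde\theta)+m\|\tilde\varphi'\|^2\big)^{1/2}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:split}
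For $w$ as in \eqref{mode}, uniformly in $\xi$,
\[
\frac{Q(w)}{|\mathbb T^2|}=(1-\mathcal R)K|b|^2+q^2,\qquad Q_0(w)\simeq|b|^2+q^2,\qquad\|w\|_1^2\lesssim\langle\xi\rangle^2(|b|^2+q^2).
\]
\end{lem}

\begin{proof}
Apart from the exponential factor,
\[
\dv w=\psi'+\theta,\qquad \bar M\cdot\nabla w-\bar M\dv w=\bar M_3(\varphi'-\nu\theta,\,-\theta).
\]
Now $\varphi'-\nu\theta=\tilde\varphi'-\nu\theta^\av$, the function $\tilde\varphi'$ has mean zero, and $m(1+|\nu|^2)=m_0$. So \eqref{Q} gives
\[
Q(w)/|\mathbb T^2|=D(\psi,\theta)+m\|\tilde\varphi'\|^2-G|\psi(0)|^2 .
\]
Since $\tilde\psi(0)=0$, \eqref{riesz} shows that $D(\psi,\theta)=K|b|^2+D(\tilde\psi,\tilde\theta)$. Also $G|\psi(0)|^2=\mathcal RK|b|^2$. This proves the identity.

The same formulas show that both $Q_0(w)$ and $K|b|^2+q^2=D(\psi,\theta)+m\|\tilde\varphi'\|^2$ are equivalent to $\|\psi'\|^2+\|\theta\|^2+\|\varphi'\|^2$. The last bound then follows from \eqref{mode} and Poincar\'e's inequality.
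\end{proof}

\begin{lem}\label{lem:test}
There are real functions $w^j\in H^2\cap H_0^1$ with horizontal frequencies $\pm\xi^j$, where $k_j:=\langle\xi^j\rangle\to\infty$, such that
\[
Q(w^j)=\tfrac12|\mathbb T^2|(1-\mathcal R)K+O(k_j^{-1}),\qquad Q_0(w^j)\simeq1,\qquad\|w^j\|_1\simeq k_j,\qquad\|w^j\|_2\lesssim k_j^2 .
\]
\end{lem}

\begin{proof}
Taking lattice points near a line orthogonal to $\nu$, we find $\xi^j$ with $|\xi^j|\to\infty$ and $|\xi^j\cdot\nu|\lesssim1$. We drop the index $j$. Let $\chi$ be a smooth function which vanishes near $h_-$, $0$ and $h_+$, equals $1$ at distance at least $1/k$ from these points, and satisfies $|\chi^{(l)}|\lesssim k^l$ for $l\le2$. Put
\[
\psi=\psi_*,\qquad\theta=\chi\theta_*,\qquad\tilde\varphi=-\frac{\ii\xi}{|\xi|^2}\big(\theta-\ii(\xi\cdot\nu)\mathcal I\theta\big),\qquad\varphi=\tilde\varphi+\nu\,\mathcal I\theta .
\]
Then $\varphi\in H^1_0(I)^2$ and $\ii\xi\cdot\varphi=\theta$. This agrees with \eqref{split}, with $b=1$, $\tilde\psi=0$ and $\tilde\theta=(\chi-1)\theta_*$.

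We have $\|\tilde\theta\|^2\lesssim k^{-1}$, $\|\theta'\|^2\lesssim k$ and $\|\theta''\|^2\lesssim k^3$. Hence $\|\tilde\varphi'\|^2\lesssim k^{-1}$, $q^2\lesssim k^{-1}$, $\|\varphi'\|\lesssim1$ and $\|\varphi''\|^2\lesssim k$. Let $w^j$ be the real part of \eqref{mode}. Since $\xi\ne0$, taking the real part divides each of our quadratic forms by $2$. The claims now follow from Lemma \ref{lem:split}, from \eqref{mode}, and from $\|w^j\|_1\gtrsim|\xi|\,\|\psi_*\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Distinct frequencies are orthogonal for $Q$ and $Q_0$. If $\mathcal R<1$, Lemma \ref{lem:split} gives $Q\gtrsim Q_0$, so $\Xi<1$. If $\mathcal R=1$, it gives $Q\ge0$, while $Q(w^j)/Q_0(w^j)\to0$ by Lemma \ref{lem:test}; so $\Xi=1$. If $\mathcal R>1$, then $Q(w^j)<0$ for large $j$, so $\Xi>1$.

(2) Choose $\psi\in C_c^\infty(I)$ with $\psi(0)=1$ and $\int_I\gamma a^2\psi^2\le G/2$. For $\xi\ne0$, the field $w=e^{\ii\xi\cdot y_\hh}(\ii\xi|\xi|^{-2}\psi',\psi)$ is divergence free. By \eqref{Q},
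\[
Q(w)/|\mathbb T^2|\le\lambda(\bar M_\hh\cdot\xi)^2\big(\|\psi\|^2+|\xi|^{-2}\|\psi'\|^2\big)-G/2 .
\]
By Dirichlet's approximation theorem, there are nonzero lattice points with $|\bar M_\hh\cdot\xi|$ arbitrarily small. Since $|\xi|$ is bounded below, $Q(\operatorname{Re}w)<0$ for a suitable $\xi$.

(3) Each function $f_0-\tau\omega$ has a jump, so it is not constant. Hence $\mathcal R$ is strictly decreasing in $|\bar M_3|$. It is also continuous, and non-increasing in $|\bar M_\hh|$. Moreover $K\ge d^2/m$, where $d>0$ is the $L^2$-distance from $f_0$ to $\operatorname{span}\{1,\omega\}$. So $\mathcal R\to\infty$ as $\bar M_3\to0$.

Next take $\tau=1$ in \eqref{R}. Using $m_0\ge m$, $0<\omega\le1$ on $I_+$, and $\bar\rho^2/\gamma=-\bar\rho'/g$, we get
\[
K\le\int_{I_+}\omega^2\Big(\frac1\gamma+\frac1m\Big)\le\frac{\bar\rho_+(0)-\bar\rho_+(h_+)}{g\bar\rho_+(0)^2}+\frac{h_+}m<\frac1{g\bar\rho_+(0)}+\frac{h_+}m .
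\]
Therefore $\mathcal R<1-\bar\rho_-(0)/\bar\rho_+(0)+Gh_+/m$. Thus $\mathcal R<1$ whenever $m\ge Gh_+\bar\rho_+(0)/\bar\rho_-(0)$. Together with (1) and (2), this proves (3).
\end{proof}

\section{Preliminaries}\label{sec4}

Throughout this section, $r\ge0$ and $s_0>1/2$.

\subsection{Well-known estimates and inequalities}

(1) \emph{Trace estimate.} The inequality $\sup_{I_\pm}|\phi|^2\lesssim\|\phi\|_{L^2(I_\pm)}\|\phi\|_{H^1(I_\pm)}$, applied to each Fourier coefficient, gives
\begin{equation}\label{trace}
\sup_{y_3}|f(\cdot,y_3)|_{r+1/2}\lesssim\|f\|_{r,1}.
\end{equation}
In particular, $H^{s_0,1}$ is embedded in $C(\overline{\Omega_\pm})$.

(2) \emph{Product estimates.} We have $\langle\xi+\xi'\rangle^r\lesssim\langle\xi'\rangle^r+\langle\xi\rangle^{r+1/2}\langle\xi'\rangle^{-1/2}$, and $\langle\xi\rangle^{-s_0-1/2}$ is square summable. So Young's convolution inequality gives, on $\mathbb T^2$,
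\begin{equation}\label{prod2}
|f\phi|_r\lesssim|f|_{s_0+1/2}|\phi|_r+|f|_{r+1/2}|\phi|_{s_0}.
\end{equation}
Integrating in $y_3$, and using \eqref{trace} and Leibniz's rule, we obtain
\begin{equation}\label{prod}
\|f\phi\|_{r,j}\lesssim\|f\|_{s_0,1}\|\phi\|_{r,j}+\|f\|_{r,1}\|\phi\|_{s_0,j}\qquad(j=0,1).
\end{equation}

(3) \emph{Moser's estimate} \cite[Chapter 5]{RS}. If $\mathcal H$ is smooth on $\{|Z|\le1/2\}$ and $\mathcal H(0)=0$, then
\begin{equation}\label{moser}
|\mathcal H(Z)|_r\le C|Z|_r\qquad\text{whenever }\|Z\|_{L^\infty(\mathbb T^2)}\le1/4 .
\end{equation}
The constant depends on $\mathcal H$ only through bounds for finitely many of its derivatives.

(4) \emph{Korn's inequality.} We have $\Psi(w)\simeq\|w\|_1^2$ on $H_0^1$. Indeed, let $\mathbb Dw=\nabla w+\nabla w^{\mathrm T}-\frac23\dv w\,\mathbb I$. Then $\mathcal V(w):\nabla w\ge\mu|\mathbb Dw|^2/2$ and $\|\mathbb Dw\|_0^2/2=\|\nabla w\|_0^2+\|\dv w\|_0^2/3$.

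(5) \emph{Stratified elliptic estimate.} Let $f\in L^2$ and $F\in H^1$. If $w\in H_0^1$ satisfies $\Psi(w,\phi)=\int(f\cdot\phi+F:\nabla\phi)$ for all $\phi\in H_0^1$, then
\begin{equation}\label{ell}
\|w\|_2\lesssim\|f\|_0+\|F\|_1 .
\end{equation}
To see this, test with $-(\partial_1^2+\partial_2^2)\Pi_kw$ and sum over $k$, which bounds $\|\nabla_\hh w\|_1$. Then read off $\mathsf A\partial_3^2w$ from the equation in $\Omega_\pm$.

(6) \emph{Space-time norms.} As usual for parabolic problems with a stress condition \cite{LM}, the source term needs fractional regularity in time. Let $\mathbb G^r=H^1(0,1;H^{r,1})$, and let $\mathbb F^r$ be the space with norm
\[
\|F\|_{\mathbb F^r}^2=\int_0^1\|F\|_{r,1}^2\,\dd t+\int_0^1\!\!\int_0^1\frac{\|F(t)-F(t')\|_{r,0}^2}{|t-t'|^2}\,\dd t\,\dd t' .
\]
If $\sum_{\tau\in\pi\mathbb Z}F_\tau e^{\ii\tau t}$ is the even $2$-periodic extension of $F$, then
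\begin{equation}\label{four}
\|F\|^2_{\mathbb F^r}\simeq\sum_\tau\big(\|F_\tau\|_{r,1}^2+|\tau|\|F_\tau\|_{r,0}^2\big).
\end{equation}
This shows that $\mathbb G^r\subset\mathbb F^r$. Together with $\|w\|_1^2\lesssim\|w\|_0\|w\|_2$, it also gives the first bound in
\begin{equation}\label{emb}
\|\nabla u\|_{\mathbb F^r}\lesssim\|u\|_{\mathbb E^r},\qquad\|u\|_{C([0,1],H^{r,1})}\lesssim\|u\|_{\mathbb E^r}.
\end{equation}
The second bound is the trace theorem \cite[Chapter 1, Theorem 3.1]{LM}.

\subsection{Estimates of nonlinear terms}

\begin{lem}\label{lem:N}
Let $s\ge s_0$ and $\eta_0\in H^{s,2}\cap H^1_0$. For $u\in\mathbb E^s$, put $\eta=\eta_0+\int_0^tu$ and $N_r(u)=\|\eta_0\|_{r,2}+\|u\|_{\mathbb E^r}$. Define $\tilde\eta$ from $\tilde u\in\mathbb E^s$ in the same way. If $N_s(u)$ and $N_s(\tilde u)$ are sufficiently small, then
\begin{align}
\|\mathcal N(\eta,u)\|_{\mathbb F^r}&\lesssim N_{s_0}(u)N_r(u)\qquad\text{for }r\in\{s_0,s\},\label{N1}\\
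\|\mathcal N(\eta,u)-\mathcal N(\tilde\eta,\tilde u)\|_{\mathbb F^s}&\lesssim\big(N_s(u)+N_s(\tilde u)\big)\|u-\tilde u\|_{\mathbb E^s}.\label{N2}
\end{align}
\end{lem}

\begin{proof}
(1) We first show that
\begin{equation}\label{mult}
\|fF\|_{\mathbb F^r}\lesssim\|f\|_{\mathbb G^{s_0}}\|F\|_{\mathbb F^r}+\|f\|_{\mathbb G^r}\|F\|_{\mathbb F^{s_0}}.
\end{equation}
The first part of the norm is bounded by \eqref{prod} with $j=1$, since $\mathbb G^r\subset C([0,1],H^{r,1})$. For the second part write
\[
(fF)(t)-(fF)(t')=f(t)\big(F(t)-F(t')\big)+\big(f(t)-f(t')\big)F(t'),
\]
and apply \eqref{prod} with $j=0$. The last term is then handled by Hardy's inequality,
\[
\sup_{t'}\int_0^1\frac{\|f(t)-f(t')\|_{r,1}^2}{|t-t'|^2}\,\dd t\le4\int_0^1\|f_t\|_{r,1}^2\,\dd t,
\]
used with the indices $r$ and $s_0$. This proves \eqref{mult}. By \eqref{prod}, $\mathbb G^s$ is also an algebra.

(2) Let $\mathcal H(y_3,Z)$ be smooth on $\overline{I_\pm}\times\{|Z|\le1/2\}$, with $\mathcal H(y_3,0)=0$. Then $\partial_{y_3}\mathcal H$ and $\tilde{\mathcal H}:=\partial_Z\mathcal H-\partial_Z\mathcal H(y_3,0)$ have the same properties. Let $\|Z\|_{s_0,1}$ be small. We have
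\[
\nabla\big(\mathcal H(y_3,Z)\big)=(\partial_{y_3}\mathcal H)(y_3,Z)e_3+\partial_Z\mathcal H(y_3,0)\nabla Z+\tilde{\mathcal H}(y_3,Z)\nabla Z .
\]
On each horizontal plane, \eqref{prod2} and \eqref{moser} bound the $H^r$-norm of the last term by a multiple of $|Z|_{s_0+1/2}|\nabla Z|_r+|Z|_{r+1/2}|\nabla Z|_{s_0}$. Using \eqref{trace}, and \eqref{moser} for $\mathcal H$ and $\partial_{y_3}\mathcal H$, we conclude that $\|\mathcal H(y_3,Z)\|_{r,1}\lesssim\|Z\|_{r,1}$.

Next, $\partial_t(\mathcal H(y_3,Z))=\partial_Z\mathcal H(y_3,0)Z_t+\tilde{\mathcal H}(y_3,Z)Z_t$. So \eqref{prod} gives, for $Z$ small in $\mathbb G^s$,
\begin{equation}\label{comp}
\|\mathcal H(y_3,Z)\|_{\mathbb G^r}\lesssim\|Z\|_{\mathbb G^r}\qquad\text{for }r\in\{s_0,s\}.
\end{equation}
By the mean value formula, the algebra property, and \eqref{comp} for $\tilde{\mathcal H}$, we also have, for small $Z$ and $\tilde Z$,
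\begin{equation}\label{lip}
\|\mathcal H(y_3,Z)-\mathcal H(y_3,\tilde Z)\|_{\mathbb G^s}\lesssim\|Z-\tilde Z\|_{\mathbb G^s}.
\end{equation}

(3) By \eqref{emb}, $\|\nabla\eta\|_{\mathbb G^r}+\|(\nabla\eta,\nabla u)\|_{\mathbb F^r}\lesssim N_r(u)$. The same norms of the differences are bounded by a multiple of $\|u-\tilde u\|_{\mathbb E^r}$. Now \eqref{N1} and \eqref{N2} follow from \eqref{defN} and \eqref{mult}--\eqref{lip}.
\end{proof}

\subsection{Stabilizing estimate up to the threshold}

The stability condition enters the proof of Theorem \ref{thm1} through the following lemma.

\begin{lem}\label{lem:stab}
Assume $\Xi\le1$. If $w\in H_0^1$ and $w=\Pi_kw$, then
\begin{equation}\label{stab}
Q(w)\gtrsim\Big(\frac{1-\mathcal R}{k^2}+\frac1{k^3}\Big)\|w\|_1^2 .
\end{equation}
In particular, $Q(w)\gtrsim k^{-\sigma}\|w\|_1^2$.
\end{lem}

\begin{proof}
By Theorem \ref{thm3}, $\bar M_3\ne0$ and $\mathcal R\le1$. By orthogonality it suffices to consider a single mode \eqref{mode}. By Lemma \ref{lem:split}, it is then enough to show that
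\begin{equation}\label{key}
|b|^2\lesssim\langle\xi\rangle q^2 .
\end{equation}

From \eqref{split} we have $\|\tilde\theta\|+\|\tilde\varphi\|_{H^1(I)}\lesssim q$ and $\|\theta\|\lesssim|b|+q$. Since $\varphi=\nu(b\,\mathcal I\theta_*+\mathcal I\tilde\theta)+\tilde\varphi$, the relation $\theta=\ii\xi\cdot\varphi$ becomes
\begin{equation}\label{constr}
\theta=\ii(\xi\cdot\nu)b\,\mathcal I\theta_*+\vartheta,\qquad\vartheta:=\ii(\xi\cdot\nu)\mathcal I\tilde\theta+\ii\xi\cdot\tilde\varphi,\qquad\|\vartheta\|_{H^1(I)}\lesssim\langle\xi\rangle q .
\end{equation}
By \eqref{star}, $\theta_*$ is not constant. So $\mathcal I\theta_*$ is a fixed nonzero element of $H^1_0(I)$. Taking $L^2$-norms in \eqref{constr}, we find
\[
|\xi\cdot\nu|\,|b|\lesssim\|\theta\|+\|\vartheta\|\lesssim|b|+\langle\xi\rangle q .
\]
Inserting this back into \eqref{constr} gives $\|\theta\|_{H^1(I)}\lesssim|b|+\langle\xi\rangle q$. Hence $\tilde\theta=\theta-b\theta_*$ satisfies
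\[
\|\tilde\theta\|_{H^1(I_\pm)}\lesssim|b|+\langle\xi\rangle q .
\]

Now $\theta$ is continuous at $0$, while $\jump{\theta_*}=1/m$. Therefore $\jump{\tilde\theta}=-b/m$, and the one-dimensional trace inequality yields
\[
|b|^2\lesssim\sum_\pm\|\tilde\theta\|_{L^2(I_\pm)}\|\tilde\theta\|_{H^1(I_\pm)}\lesssim q|b|+\langle\xi\rangle q^2 .
\]
By Young's inequality, this implies \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We first solve the problem on a unit time interval. Then we prove the decay of the linearized flow, and finally we iterate. Lemma \ref{lem:lin}, Proposition \ref{pro:loc} and Lemma \ref{lem:Y} hold for every $\bar M$.

\subsection{Solutions on a unit time interval}

Let $A$ be the positive self-adjoint operator in $L^2(\bar\rho\,\dd y)$ associated with the form $\Psi$ on $H_0^1$. By \eqref{ell}, $\|z\|_2\lesssim\|Az\|_0$ on its domain. By the spectral theorem, the equation $z_t+Az=f$ with $z(0)\in H^1_0$ has a unique solution, and for $t\le1$,
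\begin{equation}\label{heat}
\|z(t)\|_1^2+\|z\|_{\mathbb E^0(0,t)}^2\lesssim\|z(0)\|_1^2+\int_0^t\|f\|_0^2\,\dd\tau .
\end{equation}

Define $\mathcal T:H^1_0\to H^1_0$ by
\[
\Psi(\mathcal Tw,\phi)=Q(w,\phi)\qquad\text{for all }\phi\in H^1_0 .
\]
This operator is bounded on $H_0^1$ and, by \eqref{ell}, on $H^2\cap H_0^1$. We shall work with the unknown $u+\mathcal T\eta$. It is a nonlocal variant of the combination of $u$ and $\eta$ used in \cite{W19}, and of the effective velocity of \cite{Has}.

\begin{lem}\label{lem:lin}
Let $r\ge0$, $U_0\in X^r$ and $F\in\mathbb F^r$. Then \eqref{lin} has a unique solution on $[0,1]$ with $u\in\mathbb E^r$, and
\[
\|U\|_{C([0,1],X^r)}+\|u\|_{\mathbb E^r}\lesssim\|U_0\|_{X^r}+\|F\|_{\mathbb F^r}.
\]
\end{lem}

\begin{proof}
The problem commutes with $\Gamma^r$, so we may take $r=0$.

(1) Let $F_\tau$ be as in \eqref{four}. By the Lax--Milgram theorem, there is a unique $z_\tau\in H_0^1$ with
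\[
\ii\tau\int\bar\rho z_\tau\cdot\overline\phi+\Psi(z_\tau,\phi)=-\int F_\tau:\nabla\overline\phi\qquad\text{for all }\phi\in H^1_0 .
\]
Take $\phi=z_\tau$. The real and imaginary parts give $\|z_\tau\|_1^2+|\tau|\|z_\tau\|_0^2\lesssim\|F_\tau\|_0^2$. With \eqref{ell}, this yields
\[
\tau^2\|z_\tau\|_0^2+\|z_\tau\|_2^2\lesssim|\tau|\|F_\tau\|_0^2+\|F_\tau\|_1^2 .
\]
Hence the real function $z^F=\sum_\tau z_\tau e^{\ii\tau t}$ satisfies $\|z^F\|_{\mathbb E^0}\lesssim\|F\|_{\mathbb F^0}$ and
\begin{equation}\label{zF}
\int\bar\rho z^F_t\cdot\phi+\Psi(z^F,\phi)=-\int F:\nabla\phi\qquad\text{for all real }\phi\in H_0^1.
\end{equation}

(2) Given $(\eta,z)\in C([0,1],X^0)$, define $(\hat\eta,\hat z)$ by
\[
\begin{gathered}
\hat z_t+A\hat z=\mathcal T(z^F+z-\mathcal T\eta),\qquad\hat z(0)=u_0+\mathcal T\eta_0-z^F(0)\in H^1_0,\\
\hat\eta=\eta_0+\int_0^t(z^F+\hat z-\mathcal T\eta)\,\dd\tau .
\end{gathered}
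\]
By \eqref{heat} and \eqref{emb},
\[
\|(\hat\eta,\hat z)(t)\|_{X^0}^2+\|\hat z\|^2_{\mathbb E^0(0,t)}\lesssim\|U_0\|_{X^0}^2+\|F\|_{\mathbb F^0}^2+\int_0^t\|(\eta,z)\|_{X^0}^2\,\dd\tau .
\]
Differences satisfy the same bound without the first two terms on the right. So the Picard iterates converge in $C([0,1],X^0)$ to a fixed point $(\eta,z)$. By Gronwall's inequality, its norm and $\|z\|_{\mathbb E^0}$ are bounded by a multiple of $\|U_0\|_{X^0}+\|F\|_{\mathbb F^0}$.

Put $u=z^F+z-\mathcal T\eta$. Then $\eta_t=u$, $u(0)=u_0$ and $u_t=z^F_t-Az$. Moreover $\Psi(z^F+z,\phi)=\Psi(u,\phi)+Q(\eta,\phi)$. So \eqref{zF} gives \eqref{weak}, and the stated estimate holds.

(3) If $U_0=0$ and $F=0$, then \eqref{weak} with $\phi=u$ and Korn's inequality give $\ddt(\|\sqrt{\bar\rho}u\|_0^2+\|\eta\|_1^2)\lesssim\|\eta\|_1^2$. Hence $U=0$, which proves uniqueness.
\end{proof}

For $F=0$, the lemma defines a semigroup $S(t)$ on every $X^r$. It commutes with horizontal Fourier multipliers.

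\begin{pro}\label{pro:loc}
Let $s\ge s_0>1/2$. There is $\delta_1>0$ such that, if $\|U_0\|_{X^s}\le\delta_1$, the TMRT problem has a unique strong solution on $[0,1]$. It satisfies $\|u\|_{\mathbb E^s}\lesssim\|U_0\|_{X^s}$ and
\begin{equation}\label{quad}
\sup_{0\le t\le1}\|U(t)-S(t)U_0\|_{X^r}\lesssim\|U_0\|_{X^{s_0}}\|U_0\|_{X^r}\qquad\text{for }r\in\{s_0,s\}.
\end{equation}
\end{pro}

\begin{proof}
Map $u\in\mathbb E^s$ to the velocity of the solution of \eqref{lin} with data $U_0$ and $F=\mathcal N(\eta_0+\int_0^tu,u)$. By Lemmas \ref{lem:N} and \ref{lem:lin}, this map is a contraction of the ball $\{\|u\|_{\mathbb E^s}\le C\|U_0\|_{X^s}\}$, if $C$ is large and then $\delta_1$ is small. The fixed point is a strong solution, and $\|\nabla\eta\|_{L^\infty}\lesssim\delta_1$.

For $r\in\{s_0,s\}$, the same lemmas give $N_r(u)\lesssim\|U_0\|_{X^r}+N_{s_0}(u)N_r(u)$. Hence $N_r(u)\lesssim\|U_0\|_{X^r}$. The function $U-S(t)U_0$ solves \eqref{lin} with zero data and $F=\mathcal N(\eta,u)$. So \eqref{quad} follows from \eqref{N1}.

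Let $(\tilde\eta,\tilde u)$ be any other strong solution with the same data, and let $(\eta^{\dd},u^{\dd})$ be the difference. The values of $\nabla\tilde\eta$ lie in a compact subset of $\{J>0\}$. Thus, with $C$ depending on this set,
\[
|\mathcal N(\eta,u)-\mathcal N(\tilde\eta,\tilde u)|\le|\mathcal H_2(y_3,\nabla\eta)|\,|\nabla u^{\dd}|+C(1+|\nabla\tilde u|)|\nabla\eta^{\dd}| .
\]
Test the difference of the equations \eqref{weak} with $u^{\dd}$. Since $|\mathcal H_2(y_3,\nabla\eta)|\lesssim\delta_1$, the first term is absorbed by $\Psi(u^\dd)$, and we get
\[
\ddt\big(\|\sqrt{\bar\rho}u^{\dd}\|_0^2+\|\eta^{\dd}\|_1^2\big)\le C\big(1+\|\nabla\tilde u\|_{L^\infty}^2\big)\|\eta^{\dd}\|_1^2 .
\]
By \eqref{trace}, $\|\nabla\tilde u\|_{L^\infty}^2$ is integrable in time. Gronwall's inequality shows that the two solutions coincide.
\end{proof}

\subsection{Energy inequalities for the linearized problem}

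In this subsection, $U=(\eta,u)=S(t)U_0$ with $U_0=\Pi_kU_0\in X^0$. We use the multipliers $u$ and $\eta$, and we treat the momentum equation as an ordinary differential equation in time for $\partial_3^2\eta$. Both devices are taken from \cite{TW,W19,JJ}. By \eqref{AB}, we can fix $c_0\ge0$ with $2\mathsf B\ge c_0\mathsf A$, and with $c_0>0$ if $\bar M_3\ne0$.

\begin{lem}\label{lem:Y}
For every $\kappa>0$ there is $\varepsilon>0$, independent of $k$, such that the functional
\[
Y=\Psi(u+\mathcal T\eta)+\varepsilon\int\mathsf A\partial_3^2\eta\cdot\partial_3^2\eta
\]
satisfies, with constants depending on $\kappa$,
\begin{align}
&Y+k^2\big(\|\eta\|_1^2+\|u\|_0^2\big)\simeq\|U\|_{X^0}^2,\label{Y1}\\
&Y'+(c_0-\kappa)Y\lesssim k^2\|(\eta,u)\|_1^2 .\label{Y2}
\end{align}
\end{lem}

\begin{proof}
On the range of $\Pi_k$ we have $\|\eta\|_2\simeq\|\partial_3^2\eta\|_0+k\|\eta\|_1$ and $k\|u\|_0\lesssim\|u\|_1$. This gives \eqref{Y1}.

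Let $z=u+\mathcal T\eta$. By \eqref{weak}, $Az=-u_t$. Also $z_t=u_t+\mathcal Tu$. Hence
\begin{equation}\label{Yz}
\ddt\Psi(z)=2\int\bar\rho\,Az\cdot z_t\le-\|\sqrt{\bar\rho}u_t\|_0^2+C\|u\|_1^2 .
\end{equation}
Next, the momentum equation in $\Omega_\pm$ gives
\[
\|\mathsf A\partial_3^2\eta_t+\mathsf B\partial_3^2\eta\|_0\lesssim\|u_t\|_0+k\|(\eta,u)\|_1 .
\]
Multiply the expression on the left by $2\partial_3^2\eta$ in $L^2$, and use Young's inequality. For $Y_1=\int\mathsf A\partial_3^2\eta\cdot\partial_3^2\eta$ we obtain
\[
Y_1'+(c_0-\kappa)Y_1\le C_\kappa\big(\|\sqrt{\bar\rho}u_t\|_0^2+k^2\|(\eta,u)\|_1^2\big).
\]
Multiply this by $\varepsilon=1/C_\kappa$ and add \eqref{Yz}. Since $\Psi(z)\lesssim\|(\eta,u)\|_1^2$, we get \eqref{Y2}.
\end{proof}

\begin{pro}\label{pro:decay}
If $\Xi\le1$, then for $0\le r\le r'$ and $t\ge0$,
\begin{equation}\label{Sdecay}
\|S(t)V\|_{X^r}\lesssim(1+t)^{-(r'-r)/\sigma}\|V\|_{X^{r'}}.
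\end{equation}
\end{pro}

\begin{proof}
Let $U=S(t)\Pi_kV$. Taking $\phi=u$ and $\phi=\eta$ in \eqref{weak}, we get
\begin{align}
&\ddt\big(\|\sqrt{\bar\rho}u\|_0^2+Q(\eta)\big)+2\Psi(u)=0,\label{en1}\\
&\ddt\Big(\Psi(\eta)+2\int\bar\rho u\cdot\eta\Big)+2Q(\eta)=2\|\sqrt{\bar\rho}u\|_0^2 .\label{en2}
\end{align}
For a small fixed $\varepsilon_1>0$, put
\[
\mathcal E=\|\sqrt{\bar\rho}u\|_0^2+Q(\eta)+\varepsilon_1\Big(\Psi(\eta)+2\int\bar\rho u\cdot\eta\Big).
\]
Since $0\le Q(\eta)\lesssim\|\eta\|_1^2$, Korn's inequality gives $\mathcal E\simeq\|\eta\|_1^2+\|u\|_0^2$. By \eqref{en1} and \eqref{en2}, $\mathcal E'+\Psi(u)+2\varepsilon_1Q(\eta)\le0$. So, by Lemma \ref{lem:stab}, there is $c_1\in(0,c_0/4]$ such that
\begin{equation}\label{en3}
\mathcal E'+c_1\big(\|u\|_1^2+k^{-\sigma}\mathcal E\big)\le0 .
\end{equation}

Take $\kappa=c_0/2$ in Lemma \ref{lem:Y}, and put $\tilde Y=Y+C_1k^2\mathcal E\simeq\|U\|_{X^0}^2$. If $C_1$ is large, the term $k^2\|u\|_1^2$ in \eqref{Y2} is absorbed by \eqref{en3}. Thus
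\[
\tilde Y'+\frac{c_0}2\tilde Y\lesssim k^2\mathcal E\le k^2e^{-c_1k^{-\sigma}t}\mathcal E(0).
\]
Since $c_1k^{-\sigma}\le c_0/4$, integration gives
\[
\|S(t)\Pi_kV\|_{X^0}^2\lesssim e^{-c_1k^{-\sigma}t}\|\Pi_kV\|_{X^0}^2 .
\]
Multiply by $k^{2r}$ and sum over $k$. Since $\sup_{k\ge1}k^{-2(r'-r)}e^{-c_1k^{-\sigma}t}\lesssim(1+t)^{-2(r'-r)/\sigma}$, we obtain \eqref{Sdecay}.
\end{proof}

\subsection{Stability estimate}

Since $s>\sigma+1/2$, we can fix $s_0\in(1/2,1)$ such that
\[
\alpha:=(s-s_0)/\sigma>1 .
\]
Let $\varepsilon_0=\|U_0\|_{X^s}$ and $U_j=U(j)$. Suppose that $\|U_j\|_{X^s}\le\delta_1$ for all integers $0\le j<n$. By Proposition \ref{pro:loc}, the solution exists on $[0,n]$. With $R_j=U_{j+1}-S(1)U_j$, we have
\begin{equation}\label{duh}
U_n=S(n)U_0+\sum_{j=0}^{n-1}S(n-1-j)R_j,\qquad\|R_j\|_{X^r}\lesssim\|U_j\|_{X^{s_0}}\|U_j\|_{X^r}\quad(r=s_0,s).
\end{equation}

Let
\[
\mathcal G_n=\max_{0\le j\le n}\big(\|U_j\|_{X^s}+(1+j)^\alpha\|U_j\|_{X^{s_0}}\big).
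\]
Then $\|R_j\|_{X^s}\lesssim(1+j)^{-\alpha}\mathcal G_{n-1}^2$ for $j<n$. By \eqref{Sdecay} and $\alpha>1$,
\[
\begin{aligned}
\|U_n\|_{X^s}&\lesssim\varepsilon_0+\mathcal G_{n-1}^2\sum_{j<n}(1+j)^{-\alpha}\lesssim\varepsilon_0+\mathcal G_{n-1}^2,\\
\|U_n\|_{X^{s_0}}&\lesssim\frac{\varepsilon_0}{(1+n)^{\alpha}}+\mathcal G_{n-1}^2\sum_{j<n}(n-j)^{-\alpha}(1+j)^{-\alpha}\lesssim\frac{\varepsilon_0+\mathcal G_{n-1}^2}{(1+n)^{\alpha}} .
\end{aligned}
\]
Thus $\mathcal G_n\le C_2(\varepsilon_0+\mathcal G_{n-1}^2)$, with $C_2\ge1$ independent of $n$. Also $\mathcal G_0\le2\varepsilon_0$. Choose $\delta$ with $4C_2^2\delta\le1$ and $2C_2\delta\le\delta_1$. By induction, if $\varepsilon_0\le\delta$, the solution is global and
\begin{equation}\label{Gn}
\mathcal G_n\le2C_2\varepsilon_0\qquad\text{for all }n .
\end{equation}
Proposition \ref{pro:loc}, applied on each interval $[n,n+1]$, now gives uniqueness, the bound for $\|u\|_{\mathbb E^s(n,n+1)}$, and \eqref{decay} for $r=s$.

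It remains to prove \eqref{decay} for $r=0$, since the other cases follow by interpolation. By \eqref{duh} and \eqref{Gn},
\[
\|R_j\|_{X^s}\lesssim\varepsilon_0(1+j)^{-\alpha},\qquad\|R_j\|_{X^{s_0}}\lesssim\varepsilon_0(1+j)^{-2\alpha}.
\]
We use the first bound for $j\le n/2$ and the second for $j>n/2$. Since $s_0/\sigma<1<\alpha$ and $\alpha+s_0/\sigma=s/\sigma$, we get for $n\ge1$
\[
\begin{aligned}
\|U_n\|_{X^0}&\lesssim\varepsilon_0\Big(n^{-s/\sigma}+n^{-s/\sigma}\sum_{j\le n/2}(1+j)^{-\alpha}+n^{-2\alpha}\sum_{n/2<j<n}(n-j)^{-s_0/\sigma}\Big)\\
&\lesssim\varepsilon_0\big(n^{-s/\sigma}+n^{1-2\alpha-s_0/\sigma}\big)\lesssim\varepsilon_0n^{-s/\sigma}.
\end{aligned}
\]
Finally, let $t\in[n,n+1]$ with $n\ge0$. By \eqref{quad} and $2\alpha\ge s/\sigma$,
\[
\|U(t)\|_{X^0}\lesssim\|U_n\|_{X^0}+\|U_n\|_{X^{s_0}}^2\lesssim\varepsilon_0(1+t)^{-s/\sigma}.
\]
This proves \eqref{decay}.

\subsection{Optimality of the decay rates}

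Suppose that $\|U(t)\|_{X^r}\le\Theta(t)\|U_0\|_{X^s}$ for all sufficiently small data. Fix $V\in X^s$ and $t\ge0$. By \eqref{quad} and \eqref{duh}, the solution with data $\varepsilon V$ equals $\varepsilon S(t)V+O(\varepsilon^2)$ in $X^s$. Letting $\varepsilon\to0$, we find that
\[
\|S(t)V\|_{X^r}\le\Theta(t)\|V\|_{X^s}.
\]

Take $V=(w^j,0)$ with $w^j$ from Lemma \ref{lem:test}, and let $(\eta,u)=S(t)V$. Both for $\mathcal R<1$ and for $\mathcal R=1$ we have $Q(w^j)\lesssim k_j^{2-\sigma}$. Since $Q\ge0$, \eqref{en1} gives $\int_0^\infty\|u\|_1^2\,\dd t\lesssim k_j^{2-\sigma}$. Therefore
\[
\|\eta(t)-w^j\|_1\le\int_0^t\|u\|_1\,\dd\tau\lesssim(tk_j^{-\sigma})^{1/2}\|w^j\|_1 .
\]
Let $t_j=ck_j^\sigma$, with $c>0$ small and independent of $j$. Then $\|\eta(t_j)\|_1\ge\|w^j\|_1/2\gtrsim k_j$. As $\eta$ contains only the frequencies $\pm\xi^j$, it follows that $\|\eta(t_j)\|_{r,2}\gtrsim k_j^{r+2}$. On the other hand, $\|V\|_{X^s}\lesssim k_j^{s+2}$. Hence
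\[
\Theta(t_j)\gtrsim k_j^{r-s}\simeq t_j^{-(s-r)/\sigma},\qquad t_j\to\infty .
\]
This completes the proof of Theorem \ref{thm1}.\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec6}

As in \cite{JJ}, we combine a variational construction of the fastest growing mode, in the manner of \cite{GT11}, with the bootstrap argument of Guo and Strauss \cite{GS}. The initial data need no correction here, because $X^s$ carries no nonlinear compatibility condition.

\subsection{Linear instability}

For $\beta>0$, let $Q_\beta(w)=\beta^2\|\sqrt{\bar\rho}w\|_0^2+\beta\Psi(w)+Q(w)$, and put
\[
\Lambda=\inf\{\beta>0\mid Q_\beta\ge0\text{ on }H_0^1\}.
\]
Since $Q$ takes a negative value and $|Q|\lesssim\Psi$, we have $0<\Lambda<\infty$. By continuity, $Q_\Lambda\ge0$.

\begin{pro}\label{pro:grow}
Assume $\Xi>1$ and let $s\ge0$. There is $V=(w,\Lambda w)\in X^s$ with $|w_3|_0>0$ and $S(t)V=e^{\Lambda t}V$. Moreover, $\|S(t)\|_{X^s\to X^s}\lesssim e^{3\Lambda t/2}$.
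\end{pro}

\begin{proof}
(1) Take $\beta_n\uparrow\Lambda$ and $w^n\in H^1_0$ with $\Psi(w^n)=1$ and $Q_{\beta_n}(w^n)<0$. By \eqref{Q}, $G|w_3^n|_0^2\ge\beta_n$. Along a subsequence, $w^n$ converges to some $w$ weakly in $H_0^1$ and strongly in $L^2(\Sigma)$. Hence $|w_3|_0>0$. By \eqref{Q} and lower semicontinuity, $Q_\Lambda(w)\le0$.

Since $Q_\Lambda\ge0$, it follows that $Q_\Lambda(w,\phi)=0$ for all $\phi\in H^1_0$. The same holds for each $\Pi_kw$. So we may assume that $w=\Pi_kw$ for some $k$, still with $|w_3|_0>0$. The equation in $\Omega_\pm$ shows that $\partial_3((\Lambda\mathsf A+\mathsf B)\partial_3w)\in L^2$, and hence $w\in H^{s,2}$. Thus $e^{\Lambda t}(w,\Lambda w)$ solves the linearized problem.

(2) Let $\beta=3\Lambda/2$ and $U=S(t)U_0$ with $U_0=\Pi_kU_0$. By \eqref{weak}, the function $p=e^{-\beta t}\eta$ satisfies
\[
\int\bar\rho(p_{tt}+2\beta p_t)\cdot\phi+\Psi(p_t,\phi)+Q_\beta(p,\phi)=0 .
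\]
Take $\phi=p_t$, and note that $Q_\beta\ge(\beta-\Lambda)\Psi$. This gives
\[
\|p\|_1^2+\|p_t\|_0^2+\int_0^t\|p_\tau\|_1^2\,\dd\tau\lesssim\|\eta_0\|_1^2+\|u_0\|_0^2\lesssim k^{-2}\|U_0\|_{X^0}^2 .
\]
So $k^2(\|\eta\|_1^2+\|u\|_0^2)\lesssim e^{2\beta t}\|U_0\|_{X^0}^2$. By \eqref{Y2} with $\kappa=\beta$, we also have
\[
Y(t)\lesssim e^{\beta t}Y(0)+k^2\int_0^te^{\beta(t+\tau)}\|(p,p_\tau)\|_1^2\,\dd\tau\lesssim e^{2\beta t}\|U_0\|_{X^0}^2 .
\]
The bound for $S(t)$ follows from \eqref{Y1}, after multiplying by $k^{2s}$ and summing over $k$.
\end{proof}

\subsection{Existence of escape times}

Normalize $\|V\|_{X^s}=1$, and let $U_0=\delta V$. Let $\epsilon_0\le\delta_1/2$, where $\delta_1$ comes from Proposition \ref{pro:loc} with $s_0=s$. Let $n\le T^\delta$, so that $\delta e^{\Lambda n}\le\epsilon_0$. Suppose that $\|U_j\|_{X^s}\le2\delta e^{\Lambda j}$ for all $j<n$. Then the solution exists on $[0,n]$ and \eqref{duh} holds. By Proposition \ref{pro:grow},
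\begin{equation}\label{err}
\|U_n-\delta e^{\Lambda n}V\|_{X^s}\le C\sum_{j<n}e^{3\Lambda(n-j)/2}\delta^2e^{2\Lambda j}\le C_3\delta^2e^{2\Lambda n}\le C_3\epsilon_0\,\delta e^{\Lambda n},
\end{equation}
where $C_3$ is independent of $n$, $\delta$ and $\epsilon_0$. If $C_3\epsilon_0\le1$, then $\|U_n\|_{X^s}\le2\delta e^{\Lambda n}$. By induction, \eqref{err} holds up to $n=T^\delta$.

At that time $\delta e^{\Lambda n}\ge e^{-\Lambda}\epsilon_0$. Fix $\epsilon_0$ sufficiently small. Then \eqref{err} and \eqref{trace} give
\[
\min\big\{|\eta_3(T^\delta)|_0,\ |u_3(T^\delta)|_0\big\}\ge\tfrac12\min\{1,\Lambda\}\,|w_3|_0\,e^{-\Lambda}\epsilon_0=:\epsilon .
\]
This proves Theorem \ref{thm2}.\hfill$\Box$

\section{Extension to a horizontally infinite slab}\label{sec7}

The number $\mathcal R$ does not depend on the periods, and the stability proof does not need periodicity.

\begin{thm}
Replace $\mathbb T^2$ by $\mathbb R^2$, and assume $|\bar M_3|\ge M_c$. Let $\sigma=2$ if $|\bar M_3|>M_c$, let $\sigma=3$ if $|\bar M_3|=M_c$, and let $s>\sigma+1/2$. Then, for all sufficiently small $U_0\in X^s$, the TMRT problem has a unique global strong solution, and it satisfies \eqref{decay}.
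\end{thm}

\begin{proof}
The one-dimensional computations in Lemmas \ref{lem:split} and \ref{lem:stab} hold for every $\xi\in\mathbb R^2$, with constants independent of $\xi$. Since $\mathcal R\le1$, Plancherel's theorem gives \eqref{stab}. The other estimates of Section \ref{sec4} hold on $\mathbb R^2$, with integrals over $\xi$ in place of sums. In the uniqueness proof, $\nabla\tilde\eta$ is continuous and vanishes at infinity, so its values still lie in a compact subset of $\{J>0\}$. The arguments of Sections 5.1--5.3 use no other property of $\mathbb T^2$, and they apply without change.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Cha} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.

\bibitem{CHT} J.W. Connor, R.J. Hastie, J.B. Taylor, Shear, periodicity, and plasma ballooning modes, Phys. Rev. Lett. 40 (1978) 396--399.

\bibitem{Gui} G. Gui, Lagrangian approach to global well-posedness of the viscous surface wave equations without surface tension, Peking Math. J. 4 (2021) 1--82.

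\bibitem{GS} Y. Guo, W.A. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995) 861--894.

\bibitem{GT11} Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, SIAM J. Math. Anal. 42 (2010) 1688--1720.

\bibitem{GT13} Y. Guo, I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, Arch. Ration. Mech. Anal. 207 (2013) 459--531.

\bibitem{Has} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011) 427--460.

\bibitem{JJ} F. Jiang, S. Jiang, Nonlinear stability and instability in the Rayleigh--Taylor problem of stratified compressible MHD fluids, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 29. Statements are numbered as in arXiv:1702.07529.

\bibitem{JJb} F. Jiang, S. Jiang, On magnetic inhibition theory in non-resistive magnetohydrodynamic fluids, Arch. Ration. Mech. Anal. 233 (2019) 749--798.

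\bibitem{JJZa} F. Jiang, S. Jiang, W. Zhan, Instability of the abstract Rayleigh--Taylor problem and applications, arXiv:1811.11610.

\bibitem{JJZb} F. Jiang, S. Jiang, Y. Zhao, On inhibition of Rayleigh--Taylor instability by a horizontal magnetic field in non-resistive MHD fluids: the viscous case, arXiv:2202.13731.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vols. I and II, Springer, 1972.

\bibitem{Ray} Lord Rayleigh, Investigation of the character of the equilibrium of an incompressible heavy fluid of variable density, Proc. London Math. Soc. 14 (1883) 170--177.

\bibitem{RX} X. Ren, Z. Xiang, Low regularity well-posedness for the 3D viscous non-resistive MHD system with internal surface wave, J. Math. Fluid Mech. 23 (2021).

\bibitem{RS} T. Runst, W. Sickel, Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations, de Gruyter, Berlin, 1996.

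\bibitem{TW} Z. Tan, Y.J. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, SIAM J. Math. Anal. 50 (2018) 1432--1470.

\bibitem{Tay} G.I. Taylor, The instability of liquid surfaces when accelerated in a direction perpendicular to their planes. I, Proc. Roy. Soc. London A 201 (1950) 192--196.

\bibitem{W12} Y.J. Wang, Critical magnetic number in the magnetohydrodynamic Rayleigh--Taylor instability, J. Math. Phys. 53 (2012) 073701; arXiv:1009.5422.

\bibitem{W19} Y.J. Wang, Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D, Arch. Ration. Mech. Anal. 231 (2019) 1675--1743; arXiv:1602.02554.

\end{thebibliography}

\end{document}
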